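\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\SSS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE The exact regularity at which the {\L}ojasiewicz\\[2mm] inequality forces the gradient conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract.}
Daniilidis, Haddou and Ley found, for each finite $k$, a $\C^k$ convex function on the plane that satisfies the {\L}ojasiewicz inequality and whose gradient orbits spiral at zero and at infinity. We determine exactly how regular such a function can be. For the {\L}ojasiewicz exponent $1-1/p$ the threshold lies at $p$ derivatives, and for even $p$ it is a Dini condition on the derivatives of order $p$. In particular, there is no $\C^\infty$ example. More generally, in any dimension and without convexity, the secants of a convergent gradient orbit of a $\C^\infty$ function have a limit unless the function is flat along the orbit. The proof rests on a sharp stability theorem for the gradient conjecture in o-minimal structures.

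\section{Introduction}

Let $f$ be real analytic near the origin $\OO$ of $\R^N$, with $f(\OO)=0$. {\L}ojasiewicz \cite{L} proved that there are $c>0$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{loj}
\|\nabla f(x)\|\ge c\,|f(x)|^{\vartheta}\qquad\text{for all $x$ near $\OO$.}
\end{equation}
It follows that a gradient orbit $\gamma$ accumulating at $\OO$ converges to it with finite length. Thom's gradient conjecture asserts that the secants $\gamma/\|\gamma\|$ converge as well. Kurdyka, Mostowski and Parusi\'nski \cite{KMP} proved it by showing that $\gamma$ has \emph{finite spherical length}, that is, the curve $\gamma/\|\gamma\|$ has finite length. Whether the unit tangents converge (the Arnold--Thom conjecture) is open.

The theorem of \cite{KMP} has been extended to other tame functions. Kurdyka and Parusi\'nski \cite{KP} treated polynomially bounded o-minimal structures, and Grandjean \cite{Gra} treated semialgebraic functions at infinity. Recently Do, Jentzen and Kuckuck \cite{DJK} proved the conjecture, at a point and at infinity, for $\C^1$ functions definable in any o-minimal structure. At a point they also allow H\"older perturbations of the metric. Choi and Hung \cite{CH} obtained the limit of secants and the rate of convergence for certain perturbed analytic gradient flows, with applications to geometric PDEs.

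Without tameness the conjecture fails. There are convex counterexamples \cite{DLS,BP}, and Gruen \cite{Gru} gave a $\C^\infty$ counterexample which is flat at $\OO$. Daniilidis, Haddou and Ley \cite{DHL} showed that even convexity and \eqref{loj} together are not enough. To state their result, call a $\C^1$ convex function $f:\R^2\to\R$ with unique minimum $f(\OO)=0$ a \emph{spiral function of exponent $\vartheta$} if
\begin{itemize}
\item[-] $f$ is real analytic on $\R^2\setminus\{\OO\}$;
\item[-] $f$ satisfies \eqref{loj} with exponent $\vartheta$;
\item[-] every maximal gradient orbit winds infinitely many times around $\OO$, both as it tends to $\OO$ and as it tends to infinity.
\end{itemize}
For each $p>10$, they construct a spiral function of exponent $1-1/p$ which is $\C^k$ for all $k<p$. They point out that the construction does not reach $\C^\infty$.

In this work we find the exact range of regularity. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing only at $0$. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$. A $\C^k$ function is $\C^{k,\omega}$ if, locally, a multiple of $\omega$ is a modulus of continuity of its derivatives of order $k$. We write $\C^{k,\alpha}$ for $\omega(r)=r^\alpha$, and $\C^{k,0}=\C^k$.

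\begin{theorem}[main result]\label{main}
Let $p>1$ and $\vartheta=1-1/p$.
\begin{itemize}
\item[\rm(i)] Let $k\ge1$ be an integer and $\alpha\in[0,1]$. A spiral function of exponent $\vartheta$ and class $\C^{k,\alpha}$ exists if and only if
\[
k+\alpha<p,\qquad\text{or}\qquad k+\alpha=p\ \text{ and ($\alpha>0$ or $p$ is even).}
\]
\item[\rm(ii)] Let $p$ be an even integer and $\omega$ a modulus. A spiral function of exponent $\vartheta$ and class $\C^{p,\omega}$ exists if and only if $\omega$ is not Dini.
\item[\rm(iii)] Consider any class excluded by {\rm(i)} or {\rm(ii)}, for instance $\C^\infty$. Let $f$ be a convex function of this class on $\R^N$, with unique minimum $f(\OO)=0$, satisfying \eqref{loj}. Then every gradient orbit converging to $\OO$ has finite spherical length, and its unit tangents converge.
\end{itemize}
\end{theorem}

\noindent Here and below, a gradient orbit is a solution of $\gamma'=\nabla f(\gamma)$ avoiding $\OO$ and the critical points of $f$. It may converge to $\OO$ in either time direction, and spherical length refers to the end under consideration.

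The obstruction to smoother examples needs no convexity. It uses \eqref{loj} only to exclude flatness along the orbit.

\begin{theorem}[orbits of smooth functions]\label{smooth}
Let $p>1$, and let $f$ be $\C^1$ near $\OO\in\R^N$ with $f(\OO)=0$. Assume that, for a polynomial $P$ and a Dini modulus $\omega$,
\begin{equation}\label{taylor}
\|\nabla f(x)-\nabla P(x)\|\le\|x\|^{p-1}\omega(\|x\|)\qquad\text{for all $x$ near $\OO$.}
\end{equation}
Then every gradient orbit $\gamma$ converging to $\OO$ satisfies one of the following:
\begin{itemize}
\item[\rm(A)] $f(\gamma)=o(\|\gamma\|^p)$;
\item[\rm(B)] $\gamma$ has finite spherical length, and $|f(\gamma)|/\|\gamma\|^\ell$ has a finite positive limit for some rational $\ell\le p$. If $f$ is convex, the unit tangents of $\gamma$ converge too.
\end{itemize}
Case {\rm(A)} does not occur if \eqref{loj} holds with $\vartheta=1-1/p$.
\end{theorem}

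By Taylor's formula, \eqref{taylor} holds if $f\in\C^{k,\alpha}$ with $k+\alpha>p$, or if $p$ is an integer and $f\in\C^{p,\omega}$ with $\omega$ Dini. Hence \emph{the gradient conjecture holds for every $\C^\infty$ function satisfying the {\L}ojasiewicz inequality}. For an arbitrary $\C^\infty$ function, it can fail only along an orbit on which $f(\gamma)=O(\|\gamma\|^n)$ for all $n$. We obtain limits of tangents only for convex functions; the general Arnold--Thom conjecture is not settled here.

We prove Theorem~\ref{smooth} by viewing $\gamma$ as a perturbed gradient orbit of $P$. The next result describes which perturbations are allowed, at zero and at infinity.

\begin{theorem}[stability]\label{stab}
Let $g$ be a $\C^1$ function without critical points on an open set $U\subset\R^N\setminus\{\OO\}$, definable in an o-minimal structure $\SSS$ over the real field. Let $\omega$ be a Dini modulus. Let $\gamma:[0,T)\to U$ be a regular $\C^1$ curve tending to $\OO$ or to infinity, with
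\begin{equation}\label{angle}
\Big\|\frac{\gamma'}{\|\gamma'\|}-\frac{\nabla g(\gamma)}{\|\nabla g(\gamma)\|}\Big\|\le\omega\big(\min\{\|\gamma\|,\|\gamma\|^{-1}\}\big).
\end{equation}
Then $\gamma$ has finite spherical length in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\omega$ is definable in $\SSS$;
\item[\rm(b)] $\SSS$ is polynomially bounded.
\end{itemize}
The conclusion fails for every non-Dini modulus, already with $g=\pm\|x\|^2$. In every structure that is not polynomially bounded, it fails for some Dini modulus.
\end{theorem}

For exact orbits, Theorem~\ref{stab} is due to \cite{DJK}. So is, in substance, the case $\omega(r)=Cr^\eps$ at a point, through their theorem on ambient metrics. After our reduction to a Taylor polynomial, that theorem would also give the finite spherical length in Theorem~\ref{main}(iii) when $k+\alpha>p$. What is new in Theorem~\ref{stab} is the Dini range and its optimality. Our proof does not use the results of \cite{DJK}.

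The paper is organized as follows. In Section~\ref{sec:ex} we construct the examples. As in \cite{DHL}, their level sets rotate with the scale, but we let the eccentricity and the speed of rotation decay together. In Section~\ref{sec:conf} we confine a perturbed orbit to a strip in logarithmic coordinates, and in Section~\ref{sec:len} we bound its spherical length. Three ingredients come from \cite{KMP}: the comparison of the radial and spherical parts of the gradient, the control function $g/\|x\|^\ell$, and a {\L}ojasiewicz inequality near its limit value. The desingularizing functions follow Kurdyka \cite{K}. Section~\ref{sec:smooth} proves Theorem~\ref{smooth}, and Section~\ref{sec:main} proves Theorem~\ref{main}.

\section{Construction of convex functions with spiraling orbits}\label{sec:ex}

Fix $p>1$ and a real analytic function $b:\R\to(0,1]$ such that
\begin{equation}\label{hb}
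|b^{(j)}|\le C_j\,b\qquad\text{for all }j\ge1.
\end{equation}
We use polar coordinates $(r,\phi)$ and put $u=\log r$. For $\delta\in(0,1]$, set $f(\OO)=0$ and
\begin{equation}\label{deff}
f=r^p+E,\qquad E=\delta\, r^p\,b(u)\cos\chi,\qquad \chi=2(\phi-\psi(u)),\qquad \psi(u)=\frac{\delta}{2p}\int_0^u b .
\end{equation}
Each Cartesian derivative is $r^{-1}$ times a trigonometric combination of $\partial_u$ and $\partial_\phi$. Thus \eqref{hb} gives, with new constants independent of $\delta$,
\begin{equation}\label{DE}
\|D^jE\|\le C_j\,\delta\, b(u)\,r^{p-j}\qquad(j\ge0).
\end{equation}

\begin{lemma}[Convexity and spiraling]\label{spiral}
For small $\delta$, the function $f$ is $\C^1$ and convex, has its unique minimum at $\OO$, is real analytic off $\OO$, and satisfies \eqref{loj} with $\vartheta=1-1/p$. Along every maximal orbit, $u$ runs over $\R$ and $\phi-\psi(u)$ is bounded. In particular, $f$ is a spiral function if $\int b$ diverges at both ends of $\R$.
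\end{lemma}

\begin{proof}
The Hessian of $r^p$ has eigenvalues $pr^{p-2}$ and $p(p-1)r^{p-2}$. By \eqref{DE}, for small $\delta$ the Hessian of $f$ is positive definite off $\OO$, and
\[
\tfrac12r^p\le f\le2r^p,\qquad \tfrac p2\,r^{p-1}\le\|\nabla f\|\le2p\,r^{p-1},\qquad \Lambda:=r^{-p}\partial_uf\in(0,2p).
\]
So $f$ is $\C^1$ and satisfies \eqref{loj}. It is convex on each line missing $\OO$, hence on every line by continuity. Analyticity off $\OO$ is clear.

Since $\Lambda>0$, a maximal orbit crosses every circle centered at $\OO$, and we may use $u$ as its parameter. Then $d\phi/du=\partial_\phi f/\partial_uf$, whence
\begin{equation}\label{barrier}
\frac12\,\frac{d\chi}{du}=-\delta\, b(u)\Big(\frac{2\sin\chi}{\Lambda}+\frac1{2p}\Big).
\end{equation}
The right-hand side is negative where $\sin\chi=1$ and positive where $\sin\chi=-1$. Hence $\chi$ never crosses $\frac\pi2+2\pi\Z$ upwards, nor $-\frac\pi2+2\pi\Z$ downwards. Its oscillation on $\R$ is therefore at most $2\pi$.
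\end{proof}

\begin{lemma}[Regularity at the origin]\label{reg}
Let $\omega$ be a modulus and $F\in\C^\infty(\R^N\setminus\{\OO\})$. If $\|D^jF(x)\|\le C\|x\|^{k-j}\omega(\|x\|)$ for $0\le j\le k+1$ and $0<\|x\|\le1$, then $F$ extends to a $\C^{k,\omega}$ function.
\end{lemma}

\begin{proof}
The derivatives of order at most $k$ tend to $0$ at $\OO$, so $F$ extends to a $\C^k$ function. Let $\|y\|\le\|x\|\le1$ and $d=\|x-y\|>0$. If $d\ge\|x\|/2$, then $\|D^kF(x)-D^kF(y)\|\le2C\omega(2d)\le4C\omega(d)$. Otherwise the segment $[x,y]$ lies outside the ball of radius $d$. Since $\omega(r)/r$ is nonincreasing, the mean value inequality gives the bound $C\omega(d)$.
\end{proof}

\begin{lemma}[Examples at the threshold]\label{examples}
There is a spiral function of exponent $1-1/p$
\begin{itemize}
\item[\rm(i)] of class $\C^{k,\alpha}$, if $p=k+\alpha$ with $\alpha\in(0,1]$;
\item[\rm(ii)] of class $\C^{p,\omega}$, if $p$ is even and $\omega$ is a non-Dini modulus.
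\end{itemize}
\end{lemma}

\begin{proof}
(i). Take $b\equiv1$ and apply Lemma~\ref{reg} to $f$.

(ii). Let $b_0(u)=\omega(e^{-|u|})/\omega(1)$. Concavity of $\omega$ gives $e^{-|v|}b_0(u)\le b_0(u-v)\le e^{|v|}b_0(u)$. Consequently
\[
b(u)=\frac1{\sqrt\pi}\int_\R b_0(u-v)\,e^{-v^2}\,dv
\]
is real analytic, takes values in $(0,1]$, is comparable to $b_0$, and satisfies \eqref{hb}. As $\omega$ is not Dini, $\int b$ diverges at both ends, so Lemma~\ref{spiral} applies. By \eqref{DE} and Lemma~\ref{reg} we have $E\in\C^{p,\omega}$. Finally, $r^p$ is a polynomial.
\end{proof}

\begin{remark}[Odd $p$ without convexity]
The Dini condition in Theorem~\ref{smooth} is also sharp for odd $p\ge3$. In $\R^3$, let $\xi$ be the angle from the vertical axis and $\phi$ the longitude. Then $P=r^p\cos(p\xi)$ is a polynomial with $\|\nabla P\|=pr^{p-1}$. Let $f=P+\zeta(\xi)E$, with $b$ as in the last proof and $\zeta\in\C_c^\infty(0,\pi)$ equal to $1$ near $2\pi/p$. For small $\delta$, this function is $\C^{p,\omega}$ and satisfies \eqref{loj} with $\vartheta=1-1/p$. The cone $\xi=2\pi/p$ is invariant. On it, \eqref{barrier} holds with $\Lambda\sin^2(2\pi/p)$ in place of $\Lambda$, so its orbits spiral.
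\end{remark}

\begin{remark}[Flat examples and examples at infinity]
If $f$ is as in Lemma~\ref{examples}(i), then $fe^{-1/f}$ is convex and $\C^\infty$. It has the same orbits as $f$, up to parametrization, and satisfies the Kurdyka--{\L}ojasiewicz inequality of \cite{K}. So that inequality cannot replace \eqref{loj} in Theorem~\ref{main}(iii), and case (A) cannot be removed from Theorem~\ref{smooth}.

At infinity, local regularity is of no help (see also the analytic examples in \cite{DJK}). For $p=2$ and $b=r^2/(1+r^2)$ we get $\psi=\frac\delta8\log\frac{1+r^2}2$. The function \eqref{deff} is then strongly convex and real analytic on all of $\R^2$, and its orbits spiral at infinity.
\end{remark}

\section{Confining a perturbed gradient orbit}\label{sec:conf}

We now work in the setting of Theorem~\ref{stab}. By \cite{S}, $\SSS$ has an o-minimal expansion containing the exponential function. From now on ``definable'' refers to this expansion, unless $\SSS$ is named. We freely use monotonicity, $\C^1$ cell decomposition, definable choice and uniform finiteness \cite{vdD}. They have two consequences that we need.
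\begin{itemize}
\item[(F1)] A bounded definable function of one variable has an integrable derivative near $+\infty$.
\item[(F2)] In a definable family of maps $\Theta$ from subsets of $\R$ to the unit sphere, $\int\|\Theta'\|$ is uniformly bounded. (Each $\Theta$ is $\C^1$ with monotone coordinates on a bounded number of pieces.)
\end{itemize}
We also use Miller's dichotomy \cite{M}.
\begin{itemize}
\item[(F3)] If $\SSS$ is not polynomially bounded, it defines the exponential. If it is, each nonzero germ at $0^+$ or $+\infty$ definable in $\SSS$ is equivalent to $cy^\lambda$, where $c\neq0$ and $y\mapsto y^\lambda$ is definable in $\SSS$. In the semialgebraic case $\lambda$ is rational.
\end{itemize}
A \emph{gauge} is a positive definable function of $t$ which is integrable near $+\infty$. For large $t$, a gauge is $\C^1$ and decreases to $0$.

Write $x=e^{-t}\theta$ if $\gamma\to\OO$, and $x=e^t\theta$ if $\gamma\to\infty$, where $\|\theta\|=1$. This identifies $\R^N\setminus\{\OO\}$ conformally with the cylinder $\R\times S^{N-1}$. In this section and the next, gradients and lengths refer to the product metric. The curve becomes $z(s)=(t(s),\theta(s))$, parametrized by arc length $s\in[0,\infty)$, with $t(s)\to\infty$. A dot denotes $d/ds$.

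By \eqref{angle}, $g(\gamma)$ eventually increases to a limit $g_\infty$. Put $h=-\log(g_\infty-g)$ if $g_\infty$ is finite and $h=\log g$ otherwise, shrinking $U$ accordingly. Then $h(z(s))\to\infty$, and for large $s$
\begin{equation}\label{cyl}
\Big\|\dot z-\frac{\nabla h}{\|\nabla h\|}\Big\|\le\eps_0(t):=\omega(e^{-t}).
\end{equation}
The function $\eps_0$ is nonincreasing and integrable near $+\infty$. In case (a) it is a gauge. Set
\[
a=\|\nabla_\theta h\|,\qquad A=a/\|\nabla h\|,
\]
and call a point \emph{steep} if $A\ge1/2$. The functions $e^h$, $\partial_th$, $a$ and $A$ are definable in $\SSS$ in the variables $(e^{-t},\theta)$. Note that $\|\dot\theta\|\le A+\eps_0(t)$. Moreover, if $G=V(t,h)$ for a $\C^1$ function $V(t,v)$ with $\partial_vV\ge0$, then \eqref{cyl} gives
\begin{equation}\label{star}
\dot G\ge\|\nabla_\theta G\|\,(A-\eps_0(t))-|\partial_tG|.
\end{equation}
Here $\partial_tG$ is the derivative at fixed $\theta$.

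\begin{lemma}[Radial derivatives]\label{radial}
{\rm(i)} Let $G$ be a definable $\C^1$ function on an open subset of $U$, bounded on a definable set $X$. There is a gauge $\eps$ such that
\[
|\partial_tG|\le\eps(t)\,(1+\|\nabla_\theta G\|)\qquad\text{on $X$, for large $t$.}
\]
{\rm(ii)} Let $\tau$ be a definable function of $t$. At every steep point with $h=\tau(t)$ and $t$ large, $h-\tau(t)$ has a positive derivative along each unit vector within distance $1/4$ of $\nabla h/\|\nabla h\|$.
\end{lemma}

\begin{proof}
(i). Let $q(t)$ be the supremum of $\min\{1,|\partial_tG|/(1+\|\nabla_\theta G\|)\}$ over the fiber of $X$ at $t$, with $q(t)=0$ if the fiber is empty. We may assume $q>0$ for large $t$. Choose definably a point $\Theta(t)$ of the fiber where the value is at least $q(t)/2$. The chain rule gives
\[
q(t)/2\le\Big|\frac d{dt}G(t,\Theta(t))\Big|+\|\Theta'(t)\|.
\]
By (F1), $q$ is a gauge. In particular $q<1$ for large $t$, and we take $\eps=q$.

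(ii). Now let $q(t)$ be the supremum of $\min\{1,|\partial_th-\tau'|/a\}$ over the steep points with $h=\tau(t)$. Choosing $\Theta$ as before and differentiating $h(t,\Theta(t))=\tau(t)$, we get $q/2\le\|\Theta'\|$. Hence $q\to0$. The derivative in question is at least $a(A-\frac14-q)$, which is positive for large $t$.
\end{proof}

A $\C^1$ function on an interval whose derivative is positive at each zero vanishes at most once. So (ii) has the following consequence: if, for large $s$, the curve meets $\{h=\tau(t)\}$ only at steep points, then it eventually stays on one side of this set.

For $(t,v)\in\R^2$, let
\[
m(t,v)=\inf\{a(t,\theta):(t,\theta)\in U,\ h(t,\theta)=v\},\qquad\inf\emptyset=+\infty .
\]
A \emph{band} is a region of the $(t,v)$-plane, with $t$ large, lying between the graphs of two definable $\C^1$ functions of $t$. We allow the boundaries $\pm\infty$.

\begin{lemma}[Desingularization on bands]\label{desing}
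There is a constant $C$ such that, for large $t$ and all $\eta>0$,
\begin{equation}\label{meas}
\operatorname{meas}\{v:m(t,v)<\eta\}\le C\eta,\qquad\int_\R\frac{dv}{m(t,v)}\le C .
\end{equation}
Moreover, there are a gauge $\eps$ and finitely many definable graphs $v=\tau_j(t)$ that cut the region of large $t$ into open bands with the following property. Each band carries a bounded definable $\C^1$ function $V$ such that $G=V(t,h)$ satisfies
\begin{equation}\label{wide}
\|\nabla_\theta G\|\ge1,\qquad\dot G\ge\|\nabla_\theta G\|\,(A-\eps_0(t)-\eps(t))
\end{equation}
whenever $(t,h)$ lies in that band.
\end{lemma}

\begin{proof}
Where $m(t,v)<\eta$, choose definably $\Theta(t,\eta,v)$ with $h(t,\Theta)=v$ and $a(t,\Theta)<\eta$. Differentiation in $v$ gives $\|\partial_v\Theta\|\ge1/\eta$, except at finitely many $v$. The first estimate follows from (F2). In particular, $\{m=0\}$ contains no open set.

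Where $0<m<\infty$, choose instead $\Theta(t,v)$ with $h(t,\Theta)=v$ and $a(t,\Theta)\le2m$. Then $\|\partial_v\Theta\|\ge1/(2m)$. By cell decomposition we may arrange that, on each open band, one of two things happens. Either $m\equiv\infty$, and we put $V=0$. Or $\Theta$ is $\C^1$ and $V=\pm2\sqrt N\,\Theta_i$ satisfies $\partial_vV\ge1/m$, for a fixed coordinate $i$ and a fixed sign. Integrating in $v$ gives the second estimate in \eqref{meas}.

Finally, $\|\nabla_\theta G\|=a\,\partial_vV\ge1$. Lemma~\ref{radial}(i) then gives $|\partial_tG|\le\eps(t)\|\nabla_\theta G\|$ for a gauge $\eps$, and we conclude by \eqref{star}.
\end{proof}

\begin{lemma}[Location of the non-steep points]\label{nonsteep}
There are $M>0$ and finitely many definable $\C^1$ functions $\sigma_i$, with $\sigma_i'>0$, $\sigma_i\to\infty$ and $|\sigma_i-\sigma_j|\to\infty$ at $+\infty$ for $i\ne j$, such that every non-steep point with $t$ and $h$ large satisfies
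\[
|t-\sigma_i(h)|<M\qquad\text{for some $i$.}
\]
In case {\rm(b)} one can take $\sigma_i(v)=v/\ell_i$, where $\ell_i>0$ and $y^{1/\ell_i}$ is definable in $\SSS$.
\end{lemma}

\begin{proof}
Let $T_v$ be the set of $t\ge0$ for which there is a non-steep point $(t,\theta)$ with $h=v$. Choose such a point $\theta=\Theta(v,t)$ definably. Differentiating in $t$ gives $|\partial_th|\le a\|\partial_t\Theta\|$. At non-steep points $|\partial_th|>a$, so $\|\partial_t\Theta\|\ge1$. By (F2), $T_v$ has measure at most a constant $C$.

For large $v$, the set $T_v$ is thus covered by finitely many intervals $[\sigma_i(v),\sigma_i(v)+C]$, where the $\sigma_i\ge0$ are the left endpoints of its components. Bounded $\sigma_i$ can be discarded, since $t$ is large. Among functions with bounded differences we keep only one, at the cost of enlarging $M$. In case (b), $e^{\sigma_i(v)}$ is a function of $e^v$ definable in $\SSS$, so (F3) gives $\sigma_i(v)=v/\ell_i+O(1)$.
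\end{proof}

\begin{lemma}[Confinement]\label{confine}
For some $i$, we have $|t-\sigma_i(h)|<M$ along the curve for all large $s$.
\end{lemma}

\begin{proof}
Each set $\{t=\sigma_i(h)\pm M\}$ has the form $\{h=\tau(t)\}$. By Lemma~\ref{nonsteep}, its points with $t$ large are steep. So the curve eventually stays on one side of each of these sets. If the assertion fails, the curve therefore has only steep points for large $s$.

In that case it also stays eventually on one side of each set $\{h=\tau_j(t)\}$ from Lemma~\ref{desing}. Hence $(t,h)$ remains in a single open band. By \eqref{wide}, the corresponding bounded function $G$ satisfies $\dot G\ge1/4$ for all large $s$. This is a contradiction.
\end{proof}

\section{Finite spherical length}\label{sec:len}

We replace $h$ by $\sigma_i\circ h$, with $i$ given by Lemma~\ref{confine}. This changes neither $A$ nor \eqref{cyl}. Put $H=h-t$ and shrink $U$ so that $|H|<M$ on $U$. From now on $a$, $m$ and Lemma~\ref{desing} refer to the new $h$ and $U$.

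Lemma~\ref{radial}(i) provides a gauge $\eps_1$ with
\begin{equation}\label{Ht}
|\partial_tH|\le\eps_1(t)(1+a).
\end{equation}
Since $\partial_th=1+\partial_tH$, for large $t$ we get $\frac12(1+a)\le\|\nabla h\|\le2(1+a)$. Therefore
\begin{equation}\label{aA}
\tfrac14\min\{a,1\}\le A\le2a .
\end{equation}
Also $\dot h\ge(1-\eps_0)\|\nabla h\|\ge1/4$ for large $s$. As $t>h-M$, it follows that
\begin{equation}\label{ts}
t(s)\ge s/5\qquad\text{for large $s$.}
\end{equation}
Consequently $\eps_0(t(s))$ is integrable in $s$, and so is $\eps(t(s))$ for each gauge $\eps$. It remains to prove that $\int^\infty A\,ds<\infty$.

\begin{lemma}[Definable modulus]\label{casea}
In case {\rm(a)}, $\int^\infty A\,ds<\infty$.
\end{lemma}

\begin{proof}
We cover the $(t,v)$-plane by closed bands and find a control function on each.

\smallskip\noindent{\it Step 1. A criterion.}
Let $\Sigma=\{\rho^-(t)\le v\le\rho^+(t)\}$ be a closed band. Let $V$ be definable, bounded on $\Sigma$ and $\C^1$ near $\Sigma$. Suppose that, for some gauge $\eps_2$, the function $G=V(t,h)$ satisfies
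\begin{equation}\label{crit}
\dot G\ge A/2-\eps_2(t)\qquad\text{whenever }(t,h)\in\Sigma .
\end{equation}
We claim that $A$ is integrable on $I=\{s:(t,h)\in\Sigma\}$.

Let $\bar h$ be the point of $[\rho^-(t),\rho^+(t)]$ nearest to $h$, and put $W(s)=V(t,\bar h)$. This function is bounded and locally Lipschitz, and $\dot W=\dot G$ almost everywhere on $I$. Off $I$, it agrees locally with one of the functions $V(t,\rho^\pm(t))$, so $|\dot W|$ is bounded by a gauge, by (F1). Integrating $\dot W$ proves the claim.

\smallskip\noindent{\it Step 2. The covering.}
Let $\eps_3=\eps_0+\eps$, with $\eps$ from Lemma~\ref{desing}. Let $B$ be the union of $\{m(t,v)<8\eps_3(t)\}$ and the graphs of the $\tau_j$. By \eqref{meas}, its fibers have measure $O(\eps_3(t))$. Hence there are a gauge $w$ and finitely many definable functions $c_i$ such that, for large $t$,
\[
B\subset\bigcup_i\{|v-c_i(t)|<w(t)\}.
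\]
Call the bands $\{|v-c_i|\le w\}$ \emph{thin}. The rest of the region of large $t$ is covered by finitely many closed bands disjoint from $B$, which we call \emph{wide}.

\smallskip\noindent{\it Step 3. Wide bands.}
A wide band lies in one of the open bands of Lemma~\ref{desing}. On it $a\ge8\eps_3$, so $A\ge2\eps_3$ by \eqref{aA}. Then \eqref{wide} gives $\dot G\ge A/2$.

\smallskip\noindent{\it Step 4. Thin bands.}
Put $\lambda=(h-c_i(t))/w(t)$. Lemma~\ref{radial}(i), applied on $\{|\lambda|\le1\}$, gives a gauge $\eta$ with $|\partial_t\lambda|\le\eta\,(1+a/w)$. Enlarge it so that $\eta\ge w+\eps_0$, and set
\[
\kappa=w/\eta\in(0,1],\qquad G=\kappa\lambda=(h-c_i(t))/\eta(t).
\]
On the band, $|G|\le1$, $\|\nabla_\theta G\|=a/\eta$ and $|\partial_tG|\le|\kappa'|+w+a$. By \eqref{star},
\[
\dot G\ge\frac a\eta\,(A-2\eta)-\eta-|\kappa'|.
\]
If $A\ge3\eta$, the first term is at least $a\ge A/2$. If $A<3\eta$, then $a<12\eta$ by \eqref{aA}, and the first term is at least $-24\eta\ge A/2-26\eta$. In both cases $\dot G\ge A/2-27\eta-|\kappa'|$. By (F1), $27\eta+|\kappa'|$ is a gauge.

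Thus \eqref{crit} holds on every band of the covering, and Step~1 concludes the proof.
\end{proof}

\begin{lemma}[Arbitrary Dini modulus]\label{caseb}
In case {\rm(b)}, $\int^\infty A\,ds<\infty$, and $H$ converges along the curve.
\end{lemma}

\begin{proof}
{\it Step 1. An energy estimate.}
For $G=H$, the function $q$ in the proof of Lemma~\ref{radial}(i) is definable in $\SSS$ in the variable $e^{-t}$. By (F3), we may take $\eps_1=e^{-2\nu t}$ in \eqref{Ht}, for some $\nu>0$. Let $\eps_*(t)=\eps_0(t)+e^{-\nu t}$. Then \eqref{star} gives
\[
\dot H\ge a(A-\eps_*)-\eps_*^2\ge A^2/4-10\,\eps_*^2 .
\]
For the second inequality, use $a\ge A/2$ when $A\ge2\eps_*$, and $a<8\eps_*$ when $A<2\eps_*$. Since $H$ is bounded, it converges to a limit $H_\infty$. By \eqref{ts},
\begin{equation}\label{energy}
D(s):=\int_s^\infty A^2\le4\,(H_\infty-H(s))+40\int_s^\infty\eps_*(s'/5)^2\,ds' .
\end{equation}

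\smallskip\noindent{\it Step 2. A {\L}ojasiewicz inequality with an error term.}
For small $\varrho,y>0$, define
\[
\mu(\varrho,y)=\min\{1,m(t,t+v)\},\qquad\text{where }\varrho=e^{-t},\quad y=e^{H_\infty}-e^v .
\]
The function $\mu$ is definable in $\SSS$, and so is $\mu_0(y)=\lim_{\varrho\to0}\mu(\varrho,y)$. By \eqref{meas} and Fatou's lemma, $1/\mu_0$ is integrable near $0$. By (F3) there is a rational $\rho\in(0,1)$ with $\mu_0(y)>y^\rho$ for small $y$.

The supremum of those $\varrho_1\le1$ such that $\mu(\cdot,y)\ge y^\rho$ on $(0,\varrho_1)$ is then a positive function of $y$ definable in $\SSS$. So it is at least $y^K$ for small $y$, for some $K>0$.

Take $s$ large with $H(s)<H_\infty$, and let $y=e^{H_\infty}-e^{H(s)}$. We have shown that either $e^{-t}\ge y^K$ or $\min\{a,1\}\ge y^\rho$. By \eqref{aA} and \eqref{ts}, for all large $s$,
\[
H_\infty-H(s)\le C\big(A^{1/\rho}+e^{-s/(5K)}\big).
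\]
Set $\beta(s)=\eps_*(s/5)+e^{-s/(10K)}$, which is nonincreasing and integrable. With \eqref{energy} we obtain
\begin{equation}\label{diffineq}
D\le C_1\big(A^{1/\rho}+R\big),\qquad\text{where }R(s)=\int_s^\infty\beta^2 .
\end{equation}

\smallskip\noindent{\it Step 3. Summation.}
Let $J$ be the closed set of large $s$ where $D\le2C_1R$. Off $J$, \eqref{diffineq} gives $A\ge(D/2C_1)^\rho>0$. There
\[
A=A^2/A\le(2C_1)^\rho\,(-\dot D)\,D^{-\rho},
\]
which is integrable since $\rho<1$.

On $J$ we use a dyadic argument, of a kind familiar for asymptotically autonomous gradient systems (compare \cite{HT}). If $J_j=J\cap[2^j,2^{j+1}]$ is nonempty, let $s_j$ be its first point. By the Cauchy--Schwarz inequality,
\[
\int_{J_j}A\le2^{j/2}D(s_j)^{1/2}\le C\,2^{j/2}R(2^j)^{1/2}\le C\,2^{j/2}\sum_{i\ge j}2^{i/2}\beta(2^i).
\]
The sum over $j$ is at most a constant times $\sum_i2^i\beta(2^i)$, which is finite.
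\end{proof}

We record one consequence. Suppose that $g$ is semialgebraic, $\gamma\to\OO$ and $g(\gamma)\to0$. Then $H=-\ell^{-1}\log|g|-t$ for a rational $\ell>0$. By Lemma~\ref{caseb},
\begin{equation}\label{asym}
|g(\gamma)|/\|\gamma\|^\ell=e^{-\ell H}\quad\text{has a finite positive limit.}
\end{equation}

\begin{lemma}[An exponential obstruction]\label{expo}
There are a function $g$ definable in the real exponential field, a Dini modulus $\omega$, and a planar curve $\gamma\to\OO$ which satisfies \eqref{angle} and has infinite spherical length.
\end{lemma}

\begin{proof}
Parametrize the circle by $y\in\R/\Z$, using a regular $\C^1$ map which is semialgebraic on $[0,1]$. For instance, project radially a square traversed at constant speed. Let $\zeta$ be a semialgebraic $\C^1$ function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For large $t$, put $w(t)=(\log t)^{-1/2}$ and
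\[
g=t+\frac{y-\zeta(y/w(t))}{t\log t}\qquad(0\le y\le1).
\]
This is a $\C^1$ function on the cylinder, and $\partial_tg\to1$ uniformly. Its gradient curves solve $dy/dt=k(t,y)$, where $|k|\le Cw(t)/t$ everywhere. Moreover $k\ge c/(t\log t)$ outside the ``walls'' $j<y<j+w(t)$, $j\in\Z$.

We construct inductively a solution of $dy/dt=k+e(t)$. Suppose that $y(t_j)\ge j$ and $w(t_j)\le2^{-j}$. On $[t_j,2t_j]$, let $e$ be a continuous bump with
\[
0\le e\le2(C+1)\,w(t_j)/t_j,\qquad\int_{t_j}^{2t_j} e=(C+1)\,w(t_j).
\]
Then $y(2t_j)>j+w(2t_j)$, so the curve has passed the $j$-th wall. Now let $e=0$. Since $\int^\infty dt/(t\log t)=\infty$, the solution reaches $j+1$. It never returns below this value, because $k>0$ at the integers. Choose a later time $t_{j+1}$ with $w(t_{j+1})\le2^{-j-1}$, and continue.

Thus $y\to\infty$. The error in \eqref{angle} is $O(e(t))$, so \eqref{angle} holds with a constant multiple of
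\[
\omega(r)=\sum_j\frac{w(t_j)}{t_j}\min\{1,e^{2t_j}r\}.
\]
This is a modulus, and $\int_0^1\omega(r)\,dr/r=\sum_jw(t_j)(2t_j+1)/t_j<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Since $\|\dot\theta\|\le A+\eps_0(t)$, cases (a) and (b) follow from Lemmas~\ref{casea} and~\ref{caseb}. If $\omega$ is not Dini, take the function of Lemma~\ref{examples}(ii) with $p=2$ and $\delta$ small. By \eqref{DE}, its orbits satisfy \eqref{angle} for $g=\|x\|^2$, and the reversed orbits satisfy it for $g=-\|x\|^2$. They spiral at both ends. The last assertion follows from Lemma~\ref{expo} and (F3).
\end{proof}

\section{Gradient orbits of smooth functions}\label{sec:smooth}

We return to the Euclidean metric and write $r=\|x\|$. We first show that, for a convex function, the limit of secants and the asymptotics of $f$ determine the limit of tangents.

\begin{lemma}[Limit of tangents]\label{tangent}
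Let $f$ be $\C^1$ and convex, and let $\gamma\to\OO$ be an orbit of $-\nabla f$. Suppose that $\gamma/\|\gamma\|\to e$ and $f(\gamma)/\|\gamma\|^\ell\to L$, with $L,\ell>0$. Then $\nabla f(\gamma)/\|\gamma\|^{\ell-1}\to L\ell\,e$.
\end{lemma}

\begin{proof}
By monotonicity of $\nabla f$, the distance between $\gamma$ and any time translate of $\gamma$ is nonincreasing. Hence $\|\nabla f(\gamma)\|$ is nonincreasing.

Let $x$ tend to $\OO$ along the orbit. For $\lambda>1$, choose an earlier point $y$ of the orbit with $\|y\|=\lambda r$. Then $f(y)-f(x)\ge(\lambda-1)r\|\nabla f(x)\|$. Dividing by $r^\ell$, passing to the limit, and then letting $\lambda\downarrow1$, we get
\[
\limsup\|\nabla f(x)\|/r^{\ell-1}\le L\ell .
\]
For $\lambda<1$, choose a later point $y$ with $\|y\|=\lambda r$. Then $x-y=(1-\lambda)re+o(r)$, and convexity gives $\langle\nabla f(x),x-y\rangle\ge f(x)-f(y)$. Using the previous bound and letting $\lambda\uparrow1$, we get
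\[
\liminf\langle\nabla f(x),e\rangle/r^{\ell-1}\ge L\ell .
\]
Together, the two estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Reversing time, or changing the signs of $f$ and $P$, we may assume that $\gamma'=-\nabla f(\gamma)$ and that $f(\gamma)$ decreases to $0$. Normalize $P(\OO)=0$. Integration of \eqref{taylor} along rays gives $|f-P|\le r^p\omega(r)$. Suppose that (A) fails. Then
\[
\eta_0:=\limsup P(\gamma)/\|\gamma\|^p>0 .
\]

\smallskip\noindent{\it Step 1. Comparison of the gradients.}
The Bochnak--{\L}ojasiewicz inequality \cite[Lemma~4.3]{KMP} states that $r\|\nabla P\|\ge c_0|P|$ near $\OO$, for some $c_0>0$. Fix $\eta>0$. Near $\OO$, on the set $\{P\ge\eta r^p\}$, we get $\|\nabla P\|\ge c_0\eta r^{p-1}$. By \eqref{taylor}, on this set
\begin{equation}\label{compare}
\Big\|\frac{\nabla f}{\|\nabla f\|}-\frac{\nabla P}{\|\nabla P\|}\Big\|\le\frac{2}{c_0\eta}\,\omega(r).
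\end{equation}

\smallskip\noindent{\it Step 2. The orbit eventually stays in this set.}
Lemmas~\ref{radial} and~\ref{nonsteep} do not involve the curve. We apply them to $h=-\log P$ on $\{P>0\}$ near $\OO$, with $t=-\log r$. Non-steep points near $\OO$ satisfy $|t-h/\ell_i|<M$ for some $i$. Choose $\eta<\min\{\eta_0,e^{-pM}\}$. On the set
\[
\{P=\eta r^p\}=\{h=pt-\log\eta\}
\]
we have $|t-h/\ell_i|\to\infty$ as $t\to\infty$ if $\ell_i\ne p$, and $|t-h/\ell_i|>M$ if $\ell_i=p$. So all its points near $\OO$ are steep.

By \eqref{compare} and Lemma~\ref{radial}(ii), the function $P(\gamma)/\|\gamma\|^p-\eta$ has a negative derivative at each sufficiently late zero. Its sign is therefore eventually constant. This sign is positive, because $\eta<\eta_0$.

\smallskip\noindent{\it Step 3. Conclusion.}
Now \eqref{compare} holds along the tail of $\gamma$, so Theorem~\ref{stab}(b) applies with $g=-P$. Hence $\gamma$ has finite spherical length. By \eqref{asym}, $P(\gamma)/\|\gamma\|^\ell$ has a finite positive limit for a rational $\ell>0$. Step~2 forces $\ell\le p$, and so $f(\gamma)/\|\gamma\|^\ell$ has the same limit.

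Suppose that the original function $f$ is convex. If $\nabla f(\OO)\neq0$, the unit tangents converge by continuity. Otherwise $\OO$ is a minimizer, no change of sign was made, and Lemma~\ref{tangent} applies. This proves (B).

Finally, if \eqref{loj} holds with $\vartheta=1-1/p$, then $f^{1/p}$ decreases at rate at least $c/p$ with respect to arc length. Thus
\begin{equation}\label{growth}
\|\gamma\|\le(p/c)\,f(\gamma)^{1/p},
\end{equation}
which excludes (A).
\end{proof}

The last lemma accounts for the parity condition in Theorem~\ref{main}. It is a finitely differentiable form of the familiar fact that a smooth convex function of finite type vanishes to even order.

\begin{lemma}[Odd order]\label{odd}
Let $p\ge3$ be odd. Let $f\in\C^p(\R^N)$ be convex, with unique minimum $f(\OO)=0$, and assume \eqref{loj} with $\vartheta=1-1/p$. Then $f\ge c'r^{p-1}$ near $\OO$, for some $c'>0$.
\end{lemma}

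\begin{proof}
Small sublevel sets of $f$ are compact neighborhoods of $\OO$ on which \eqref{loj} holds. Orbits of $-\nabla f$ starting in them converge to $\OO$. So \eqref{growth} gives $f\ge c''r^p$ near $\OO$.

Suppose that $f(r_je_j)=o(r_j^{p-1})$, where $r_j\to0$ and the unit vectors $e_j$ converge to $e$. Let $P_n$ be the homogeneous Taylor term of $f$ of degree $n$. For $s\in[0,1]$, convexity gives $0\le f(sr_je_j)\le f(r_je_j)$. Therefore
\[
\sum_{n=1}^{p-1}s^n\,r_j^nP_n(e_j)=o(r_j^{p-1})\qquad\text{uniformly in }s\in[0,1].
\]
Each coefficient of this polynomial in $s$ is then $o(r_j^{p-1})$, so $P_n(e)=0$ for $n\le p-1$. Hence $f(se)=s^pP_p(e)+o(|s|^p)$. As $p$ is odd, this contradicts $f(se)\ge c''|s|^p$ for one sign of $s$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Write $p=k_0+\alpha_0$, with $k_0$ an integer and $\alpha_0\in(0,1]$. Lemma~\ref{examples}(i) provides a spiral function of exponent $\vartheta$ and class $\C^{k_0,\alpha_0}$. It also belongs to every class $\C^{k,\alpha}$ with $k+\alpha<p$. For even $p$, Lemma~\ref{examples}(ii) provides one in $\C^{p,\omega}\subset\C^p$ for each non-Dini modulus $\omega$. This proves the existence statements in (i) and (ii).

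Now let $f$ be as in (iii). If $f\in\C^{k,\alpha}$ with $k+\alpha>p$, or if $f\in\C^{p,\omega}$ with $\omega$ Dini, then its Taylor polynomial satisfies \eqref{taylor}. By Theorem~\ref{smooth}, every orbit converging to $\OO$ satisfies (B).

The only class left is $\C^p$ with $p$ odd. Since $\C^p\subset\C^{p-1,1}$, Theorem~\ref{smooth} applies with $p-1$ in place of $p$. Lemma~\ref{odd} excludes case (A), so (B) holds again. This proves (iii). An orbit that winds infinitely often has infinite spherical length, so the non-existence statements in (i) and (ii) follow.\hfill$\square$

\end{document}
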